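\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbf E}
\newcommand{\be}{\mathbf e}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\les}{\lesssim}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\vp}{\varphi}

\title[Sharp bounds for high order correctors]{Sharp moment bounds for high order correctors in stochastic homogenization}
\author{Claude}
\date{Autonomous unpublished manuscript}

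\begin{document}

\begin{abstract}
We determine the size of the moments of high order correctors, and of their gradients, for i.i.d.\ conductances on $\Z^d$, $d\ge3$. The upper and lower bounds match up to constants independent of the moment and of the regularization. They hold at every order and for every uniformly elliptic law other than a point mass. In particular, a square integrable stationary corrector of order $n$ exists if and only if $d>2n$, and the logarithm of its tail is then of exact order $-t^{d/n}$.
\end{abstract}
\maketitle

\section{Main result}

Correctors are the coefficients of the two-scale expansion, and their size decides how far the expansion can be continued. For i.i.d.\ conductances on $\Z^d$, Gloria and Otto \cite{GO11} bounded all moments of the first order corrector when $d\ge3$. Assuming a log-Sobolev inequality, Gu \cite[Theorem 1.1]{Gu} did the same for the $n$-th order corrector when $d\ge2n+1$, and for its gradient when $d\ge2n-1$. This leaves two questions, which we answer here: how large are the moments, and are the restrictions on the dimension necessary?

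Let $d\ge3$, and let $\nu$ be a probability measure on $[\delta,1]$, $\delta>0$, which is not a point mass. An \emph{environment} $\om$ assigns a conductance $\om_e\in[\delta,1]$ to each nearest neighbor edge of $\Z^d$. Under $\P$ the conductances are independent with law $\nu$. We write $\la\cdot\ra$ for the expectation and $\|\cdot\|_p$ for the norm of $L^p(\P)$. Set $a_i(x)=\om_{x,x+\be_i}$, $\nabla_if=f(\cdot+\be_i)-f$, $\nabla_i^*f=f(\cdot-\be_i)-f$, and
\[
\cL f(x)=\nabla^*a\nabla f(x)=\sum_{x'\sim x}\om_{xx'}(f(x)-f(x')).
\]

\subsection{High order correctors}

Fix a unit vector $\xi$ and put $P_k(x)=(\xi\cdot x)^k/k!$. For $\lambda\in(0,1]$, the regularized correctors in the direction $\xi$ are $\vp_0^\lambda=1$ and the bounded solutions of
\begin{equation}\label{e:cor}
(\lambda+\cL)\vp_n^\lambda=F_n-\la F_n\ra,\quad
F_n(x)=\sum_{k=1}^n\sum_{x'\sim x}\om_{xx'}P_k(x'-x)\vp^\lambda_{n-k}(x').
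\end{equation}
They are defined in every environment, and are stationary and centered for $n\ge1$. This is the usual hierarchy: by the binomial formula, the corrected polynomial
\begin{equation}\label{e:U}
U_n=\sum_{k=0}^nP_{n-k}\vp_k^\lambda\quad\text{satisfies}\quad
(\lambda+\cL)U_n=\lambda P_n-\sum_{k=1}^n\la F_k\ra P_{n-k},
\end{equation}
with a deterministic right side. Let $L=\lambda^{-1/2}$, $p_\lambda=\min(p,L^d)$, and
\[
M_n=M_n(p,\lambda)=\begin{cases}
p_\lambda^{n/d},& d>2n,\\
\sqrt{p_\lambda\log(2L^d/p_\lambda)},& d=2n,\\
\sqrt{p_\lambda}\,L^{n-d/2},& d<2n.
\end{cases}
\]
Let $\phi$ be the $\R^d$-valued stationary first order corrector, so that $\cL(x+\phi)=0$, and let
\[
\Lambda_p=\|\be_1+\nabla_1\phi\|_p .
\]

\begin{thm}\label{t:main}
Let $n\ge1$. There are $c,C>0$, depending only on $d,\delta,\nu,n$, such that for all $p\ge2$, $\lambda\in(0,1]$ and $|\xi|=1$,
\begin{equation}\label{e:upper}
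\|\vp_n^\lambda\|_p\le CM_n,\qquad \|\nabla\vp_{n+1}^\lambda\|_p\le C\Lambda_pM_n .
\end{equation}
Conversely,
\begin{align}
\|\vp_n^\lambda\|_p&\ge cM_n&&\text{if }\lambda\le c,\label{e:low1}\\
\max_{|\xi|=1}\|\nabla\vp_{n+1}^\lambda\|_p&\ge c\Lambda_pM_n&&\text{if }\lambda\le cp^{-2/d}.\label{e:low2}
\end{align}
Moreover $1\le\Lambda_p\le Cp^{(1-\alpha)/d}$ for some $\alpha=\alpha(d,\delta)>0$.
\end{thm}

\begin{cor}\label{c:main}
Let $n\ge2$.
\begin{enumerate}
\item[(i)] $\sup_\lambda\|\vp_n^\lambda\|_2<\infty$ if and only if $d\ge2n+1$, and $\sup_{\lambda,\xi}\|\nabla\vp_n^\lambda\|_2<\infty$ if and only if $d\ge2n-1$.
\item[(ii)] If $d\ge2n+1$, then \eqref{e:cor} with $\lambda=0$ has unique centered stationary solutions $\vp_1,\dots,\vp_n$ in $L^2(\P)$, and for $t\ge C$,
\[
\exp(-Ct^{d/n})\le\P(|\vp_n(0)|>t)\le\exp(-ct^{d/n}).
\]
\item[(iii)] If $d\in\{2n-1,2n\}$, then $\vp_1,\dots,\vp_{n-1}$ exist in this sense, but the equation for $\vp_n$ has no stationary solution in $L^2(\P)$.
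\end{enumerate}
\end{cor}

After \cite{Gu}, high order correctors were estimated in the continuum by Bella, Fehrman, Fischer and Otto \cite{BFFO} (second order) and by Duerinckx and Otto \cite[Proposition 2.2]{DO}. The latter result, for Gaussian ensembles, bounds the $p$-th moment by $p^{c_n}$ when $n<d/2$ and leaves the best $c_n$ open. In the present model it is $n/d$. The threshold $n<d/2$ is commonly described as optimal, and it motivates the weak correctors of \cite{Du,DLP}, but we know of no earlier proof of optimality for a given law in $d\ge3$. For the first order corrector, tail bounds of Gaussian type are known \cite{GO15,AKM,AK}. We include $n=1$ because it starts the induction; our concern is the higher orders.

\subsection{The elementary corrector equations}

In \cite{Gu} the hierarchy is split into simpler equations. Call $\psi_0=1$ the \emph{piece} of order $0$. A piece of order $n\ge1$ is the bounded solution of
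\begin{equation}\label{e:piece}
(\lambda_n+\cL)\psi_n=T\psi_{n'}-\la T\psi_{n'}\ra,
\end{equation}
where $\lambda_n\in(0,1]$, $\psi_{n'}$ is a piece of order $n'\ge0$, and $(T,n')$ is one of $(\nabla_i^*a_i,n-1)$, $(a_i\nabla_i,n-1)$, $(a_i,n-2)$. The fields $\psi_n^\lambda$ of \cite{Gu} are obtained by keeping $\lambda_n=\lambda$ and sending the other masses to zero.

\begin{thm}\label{t:piece}
Let $n\ge2$. There is $C=C(d,\delta)$ such that, for every piece of order $n$ and all $p\ge2$,
\[
\|\psi_n\|_p\le Cp^{n/d}\ \text{ if }d\ge2n+1,\qquad
\|\nabla\psi_n\|_p\le Cp^{(n-\alpha)/d}\ \text{ if }d\ge2n-1.
\]
The same bounds hold for the fields $\psi_n^\lambda$ of \cite{Gu}.
\end{thm}

\begin{rem}
The $k$-th term of $F_n$ is
\[
\sum_i\frac{\xi_i^k}{k!}\big(a_i\nabla_i+(-1)^k\nabla_i^*a_i+(1+(-1)^k)a_i\big)\vp^\lambda_{n-k}.
\]
Thus $\vp_n^\lambda$ is a linear combination of pieces of order at most $n$, and likewise at zero mass. By Corollary~\ref{c:main}, neither the exponent $n/d$ nor the condition $d\ge2n+1$ in Theorem~\ref{t:piece} can be improved.
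\end{rem}

The proofs compare two environments. The resulting difference of correctors is bilinear, with a Green's function from one environment and a corrected polynomial from the other. For the upper bounds, Marton's coupling \cite{Ma} pairs an exceptional environment with a typical one. The Green's function needs only the deterministic estimate of Meyers, whose use in this subject goes back to \cite{NS,GO11}. The lower order correctors are evaluated in the typical environment and enter through one fixed moment, so no integrability is lost in the induction. For the lower bounds, we raise a random fraction of the conductances in regions where the two gradients are nearly parallel. The effect then has a definite sign at any ellipticity contrast.

Section~\ref{s:up} contains the upper bounds and Section~\ref{s:low} the lower bounds. Section~\ref{s:disc} is a short discussion. Classical facts are collected in the appendices.

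\subsection{Notations}
\begin{itemize}
\item For an edge $e=(x,x+\be_i)$ we write $\nabla f(e)=\nabla_if(x)$, and $f(e)$ for the mean of $f$ over the two endpoints. Then $\nabla(fg)=f\nabla g+g\nabla f$ on edges. The position of $e$ is $x$. We fix $b=(0,\be_1)$.
\item $|x|_*=1+|x|$, $B_R=\{|x|_*<R\}$, $A_R=B_{2R}\setminus B_R$, and
\[
[f]_{t,R}=\Big(R^{-d}\sum_{A_R}|f|^t\Big)^{1/t}
\]
for functions of sites or of edges. The scales $R,\rho$ range over $1,2,4,\dots$. Given $p\ge2$, \emph{$r$ always denotes the scale with $r^d\le p<(2r)^d$.}
\item $G^\lambda$ is the Green's function of $\lambda+\cL$, $g^\lambda=G^\lambda(0,\cdot)$, and $v^\lambda=G^\lambda(\be_1,\cdot)-G^\lambda(0,\cdot)$. For $\lambda=0$ we write $G,g,v$.
\item For an environment $\eta$, $\P^\eta_\rho$ is the law of the environment that equals $\eta$ on $B_\rho$ and is i.i.d.\ elsewhere. Thus $\P_1^\eta=\P=\int\P_\rho^\eta\,d\P(\eta)$. The norm of $L^t(\P_r^\eta)$ is $\|\cdot\|_{t,\eta}$. On enlarged probability spaces we use $\mathbf P$ and $\E$.
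\item $s\in(2,3]$ and $\alpha\in(0,\frac12]$ are the Meyers and H\"older exponents of Appendix~\ref{a:det}, and $1/q=1/2-1/s$.
\item Constants in $\les$ and $\asymp$ do not depend on $p$, $\lambda$, the scales or the environments. In Section~\ref{s:up} they do not depend on $\nu$ either. The exponent $N$ is arbitrary and fixed.
\end{itemize}

\section{Upper bounds on high order correctors}\label{s:up}

Since the right side of \eqref{e:U} is deterministic, any two environments satisfy
\begin{equation}\label{e:diff}
U_n(x;\om)-U_n(x;\om')=\sum_e(\om'_e-\om_e)\,\nabla G^\lambda(x,e;\om)\,\nabla U_n(e;\om').
\end{equation}
We first prove a concentration inequality suited to this identity, then estimate the Green's function, and then argue by induction.

\subsection{A concentration inequality}

The next lemma is a form of Marton's inequality \cite{Ma}; see also \cite[Chapter 8]{BLM}.

\begin{lem}\label{l:marton}
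Let $\P_\rho^\eta(E)=\exp(-h)>0$ and $\Q=\P_\rho^\eta(\,\cdot\mid E)$. There are a coupling of $\om\sim\Q$ and $\om'\sim\P$, and numbers $\theta_e\in[0,1]$ with $\sum_{e\notin B_\rho}\theta_e^2\le2h$, such that for all $e$ and all $f,f'\ge0$,
\[
\E\big[1_{\om_e\ne\om'_e}f(\om)f'(\om')\big]\le\theta_e\|f\|_{L^s(\Q)}\|f'\|_q .
\]
\end{lem}

\begin{proof}
On $B_\rho$, sample $\om'$ independently and take $\theta_e=1$. Enumerate the other edges. Let $k_e\,d\nu$ be the $\Q$-law of $\om_e$ given the earlier coordinates. Given the past, draw $(\om_e,\om_e')$ from the maximal coupling of $k_e\,d\nu$ and $\nu$. The future of each sequence depends on the joint past only through its own past, so
\begin{align*}
\pi_e&:=\mathbf P(\om_e\ne\om_e'\mid\om)=(1-1/k_e(\om_e))_+,\\
\pi'_e&:=\mathbf P(\om_e\ne\om_e'\mid\om')=\E[(1-k_e(\om'_e))_+\mid\om'].
\end{align*}
We have $k(1-1/k)_+^2+(1-k)_+^2\le2(k\log k-k+1)$. Jensen's inequality and the chain rule for relative entropy therefore give $\sum_e\E[\pi_e^2+\pi_e'^2]\le2h$. Put $\theta_e^2=\max(\E\pi_e^2,\E\pi_e'^2)$. Since $2/s+2/q=1$, the expectation in the statement is at most $\E[\pi_ef^{s/2}]^{2/s}\,\E[\pi_e'f'^{q/2}]^{2/q}$. Apply Cauchy--Schwarz to each factor.
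\end{proof}

We will use that, on any probability space and for $p\ge1$,
\begin{equation}\label{e:weak}
\|X\|_{L^p}\le2\sup_{t>0}t\,\mathbf P(|X|>t)^{1/(2p)}.
\end{equation}

\begin{prop}\label{p:conc}
Let $\P^0$ be $\P$ or $\P_r^\eta$. Let $X$ be bounded, with
\[
|X(\om)-X(\om')|\le\sum_e1_{\om_e\ne\om_e'}|f(e;\om)|\,|f'(e;\om')|\quad\text{for all }\om,\om'.
\]
If $\|[f]_{s,R}\|_{L^{4p}(\P^0)}\max_{e\in A_R}\|f'(e)\|_q\le w_R$ for all $R$, then
\[
\|X-\la X\ra\|_{L^p(\P^0)}\les\cN(w):=\sum_{R<r}R^dw_R+r^{d/2}\Big(\sum_{R\ge r}R^dw_R^2\Big)^{1/2}.
\]
If the hypothesis contains finitely many such sums, the bounds add, and the annuli for each sum may have their own center.
\end{prop}

\begin{proof}
Apply Lemma~\ref{l:marton} to $E=\{X-\la X\ra>t\}$. Then $t\le\E[X(\om)-X(\om')]$. Also $\|\cdot\|_{L^s(\Q)}\le\exp(\frac h{4p})\|\cdot\|_{L^{4p}(\P^0)}$. By H\"older's inequality on each annulus,
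\[
t\les\exp(\tfrac h{4p})\sum_R\Big(\sum_{A_R}\theta_e^2\Big)^{1/2}R^{d/2}w_R .
\]
Use $\theta_e\le1$ for $R<r$. For $R\ge r$, use Cauchy--Schwarz and $\sum_e\theta_e^2\les h+r^d$. This gives
\[
t\les\exp(\tfrac h{4p})(1+h/p)^{1/2}\cN(w)\les\exp(\tfrac h{2p})\cN(w).
\]
The same holds for $-X$, and \eqref{e:weak} concludes.
\end{proof}

\subsection{Estimates on the Green's function}

By \eqref{e:green} and Lemma~\ref{l:mass}, in every environment
\begin{equation}\label{e:g}
[\nabla g^\lambda]_{s,R}\les R^{1-d}(1+R/L)^{-N}.
\end{equation}
As in \cite{DD}, stationarity turns this into $\la[v]_{s,R}^s\ra\les R^{s(1-d)}$. The mean value inequality \eqref{e:moser} and lattice symmetry then give
\begin{equation}\label{e:dd}
\|\nabla G(x,e)\|_s\les|x-e|_*^{1-d}.
\end{equation}
We measure the size of the dipole field $v$ by
\[
y_R=\Big(R^d\sum_{e\notin B_R}|\nabla v(e)|^2\Big)^{1/2},\qquad Y_r=\max_{R\le r}y_R .
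\]
These quantities satisfy
\begin{gather}
y_1\asymp1,\qquad y_R\le(R/\rho)^{d/2}y_\rho\ \ (R\ge\rho),\qquad y_R\les R^{1-\alpha},\label{e:y1}\\
\sup_{x\notin B_{2R}}|v(x)|\les R^{1-d}y_R,\qquad y_R\les R^{-1}\sum_{B_{2R}\setminus B_{R/4}}|v|\ \ (R\ge64),\label{e:y2}\\
y_R(\om)\asymp y_R(\om')\quad\text{if }\om=\om'\text{ on }B_R.\label{e:y3}
\end{gather}
Indeed, $y_1\asymp1$ because $\sum\om|\nabla v|^2$ is the effective resistance across $b$. The two parts of \eqref{e:y2} follow from the Sobolev and Caccioppoli inequalities, respectively, outside a ball, combined with \eqref{e:moser}. By \eqref{e:green} and \eqref{e:holder}, $|v(x)|\les|x|_*^{2-d-\alpha}$, which gives the last part of \eqref{e:y1}. Finally \eqref{e:y3} follows from \eqref{e:energy}.

The next proposition is a version of the large-scale Lipschitz estimates of \cite{MaO,AS,GNO}. We need it with an arbitrary environment inside $B_r$.

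\begin{prop}\label{p:reg}
For all $\eta$ and $R\ge r$, $\|y_R\|_{4p,\eta}\les y_r(\eta)$.
\end{prop}

\begin{proof}
Let $N_R=\sup_tt\,\P_r^\eta(y_R>t)^{1/(8p)}$, which is finite. Apply Lemma~\ref{l:marton} to $\P_r^\eta$ and $E=\{y_R>t\}$. For a large constant $K$, let $\rho_0$ be the least scale above $K(r^d+h)^{1/d}$, and let $m=(\rho_0/r)^{d/2}y_r(\eta)$. Then $y_{\rho_0}(\om)\les m$. We claim that, with a constant independent of $K$,
\begin{equation}\label{e:claim}
t\le\E\,y_R(\om)\les m+K^{-d/(2q)}\max_{r\le\rho\le R}\|y_\rho\|_{L^2(\Q)}.
\end{equation}
This is clear if $R\le64\rho_0$. Otherwise let $x\in B_{2R}\setminus B_{R/4}$, $v=v(\cdot\,;\om)$, and $g'=G(x,\cdot\,;\om')-G(x,0;\om')$. Let $\chi$ be a cutoff passing from $0$ to $1$ within $A_{2\rho_0}$, with $|\nabla\chi|\les1/\rho_0$. The equations give $v(x)=\sum\om'\nabla g'\nabla(\chi v)$ and $0=\sum\om\nabla v\nabla(\chi g')$. Subtracting,
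\[
v(x)=\sum_e\nabla\chi\,(\om'v\nabla g'-\om g'\nabla v)+\sum_e\chi\,(\om'-\om)\nabla g'\nabla v .
\]
By \eqref{e:dd}, $\|g'\|_2+\rho_0\|\nabla g'\|_2\les\rho_0R^{1-d}$ on $A_{2\rho_0}$. With \eqref{e:y2}, the first sum has $L^1$ norm $\les R^{1-d}m$.

In the second sum, the term at $e$ has $L^1$ norm $\les\theta_e^{1/q}|x-e|_*^{1-d}\|\nabla v(e)\|_{L^2(\Q)}$, because $\mathbf P(\om_e\neq\om_e')\le\theta_e$. For $e\in A_\rho$, the average of $|x-e|_*^{1-d}$ over $x$ is $\les\max(R,\rho)^{1-d}$. Also $\rho^{-d}\sum_{A_\rho}\theta_e^{2/q}\les(h\rho^{-d})^{1/q}$. Hence \eqref{e:y2} and Cauchy--Schwarz give
\[
\E\,y_R(\om)\les m+\sum_{\rho\ge\rho_0}(h\rho^{-d})^{1/(2q)}\min(1,R/\rho)^{d-1}\|y_\rho\|_{L^2(\Q)}.
\]
Using \eqref{e:y1} for $\rho>R$ proves \eqref{e:claim}.

By \eqref{e:weak}, $\|y_\rho\|_{L^2(\Q)}\le2\exp(\frac h{8p})N_\rho$. Multiply \eqref{e:claim} by $\exp(-\frac h{8p})$ and take the supremum over $t$:
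\[
N_R\le CK^{d/2}y_r(\eta)+CK^{-d/(2q)}\max_{r\le\rho\le R}N_\rho .
\]
For large $K$ this yields $N_R\les y_r(\eta)$, and \eqref{e:weak} finishes the proof.
\end{proof}

Combining the proposition with \eqref{e:y2}, \eqref{e:y3} and Lemma~\ref{l:mass}, we get for all $x$ and $R$
\begin{equation}\label{e:v}
\begin{gathered}
\|y_R\|_{4p,\eta}\les Y_r(\eta),\qquad \|v(x)\|_{4p,\eta}\les Y_r(\eta)|x|_*^{1-d},\\
\|[\nabla v^\lambda]_{s,R}\|_{4p,\eta}\les Y_r(\eta)R^{-d}(1+R/L)^{-N}.
\end{gathered}
\end{equation}
By \eqref{e:y1}, the same bounds hold in $L^{4p}(\P)$ with $r^{1-\alpha}$ in place of $Y_r(\eta)$.

\subsection{A proof of the upper bounds by induction}\label{s:ind}

Let $\mu_k^2=\sum_{R\le L}R^{2k-d}$, so that $\mu_0\asymp1$ and $\mu_k\asymp M_k(2,\lambda)$ for $k\ge1$. Define
\[
w^{(k)}_R=(1+R/L)^{-k-1}\sum_{j=0}^k\mu_{k-j}R^{j-d}.
\]
Then $\cN(w^{(0)})$ is bounded for fixed $p$, and
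\begin{equation}\label{e:N}
\cN(w^{(k)})\les M_k\qquad(k\ge1).
\end{equation}
To check this, let $\ell=\min(r,L)$. The value of $\cN$ on $R^{j-d}(1+R/L)^{-k-1}$ is $\les M_j$ if $j\ge1$, and $\les\log2\ell$ if $j=0$. This settles $2k<d$. If $2k=d$, only $j=0$ needs attention, and we use $\log2L\les\log(2\ell)\log(2L/\ell)$. If $2k>d$, the same value is $\les\ell^{d/2}\mu_j$, and $\mu_j\mu_{k-j}\les L^{k-d/2}$.

\medskip
\textbf{Statement $\mathscr I_n$}: for $1\le k\le n$ and all $p\ge2$,
\[
\|\nabla\vp_k^\lambda\|_q\les\mu_{k-1}\quad\text{and}\quad\|\vp_k^\lambda\|_p\les M_k.
\]
The statement $\mathscr I_0$ is empty. The fixed moment of the gradient will come from the following lemma.

\begin{lem}\label{l:buckle}
Let $\psi$ be bounded and stationary, with $\|(\lambda+\cL)\psi\|_2\les m$. Suppose that for every $x$,
\[
\|\psi(x)-\psi(0)\|_{2q}\le C\|\nabla\psi\|_q+C_xm .
\]
Then $\|\nabla\psi\|_q\les m$, with a constant depending on $C$ and finitely many $C_x$.
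\end{lem}

\begin{proof}
Taking $x=\be_i$ and interpolating $L^q$ between $L^2$ and $L^{2q}$ gives $\|\nabla\psi\|_q\les\|\nabla\psi\|_2+m$. Let $\bar\psi$ be the moving average of $\psi$ over cubes of side $k$. Multiply $(\lambda+\cL)\psi$ by $\psi-\bar\psi$ and take expectations. Since $\la\psi(\psi-\bar\psi)\ra\ge0$ and $\|\psi-\bar\psi\|_2\les k\|\nabla\psi\|_2$, we obtain
\[
\|\nabla\psi\|_2\les\|\nabla\bar\psi\|_2+km\les k^{-1}\sum_i\|\psi(k\be_i)-\psi(0)\|_2+km .
\]
Insert the hypothesis, and fix $k$ large enough to absorb $k^{-1}\|\nabla\psi\|_q$.
\end{proof}

Assume $\mathscr I_{n-1}$. By the product rule, for $e\in A_R$,
\begin{equation}\label{e:gradU}
\|\nabla(U_n-\vp_n^\lambda)(e)\|_q\les\sum_{k=0}^{n-1}\mu_kR^{n-1-k}.
\end{equation}
Apply Proposition~\ref{p:conc} under $\P$, with $p=2q$, to $X=U_n(x)-U_n(0)$. In \eqref{e:diff}, split $U_n$ into $\vp_n^\lambda$ and $U_n-\vp_n^\lambda$.

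For the first part, treat $G^\lambda(x,\cdot)$ and $G^\lambda(0,\cdot)$ separately. By \eqref{e:g} and $\sum_RR^{2-d}<\infty$, they contribute $C\|\nabla\vp_n^\lambda\|_q$, with $C$ independent of $x$. For the second part, write $G^\lambda(x,\cdot)-G^\lambda(0,\cdot)$ as a sum of dipole fields along a path from $0$ to $x$. By \eqref{e:v} and \eqref{e:gradU}, these contribute $C_x\cN(w^{(n-1)})\les C_x\mu_{n-1}$.

Now $X-\la X\ra$ differs from $\vp_n^\lambda(x)-\vp_n^\lambda(0)$ by at most $C_x\mu_{n-1}$ in $L^{2q}$, and $\|F_n\|_2\les\mu_{n-1}$. Lemma~\ref{l:buckle} gives $\|\nabla\vp_n^\lambda\|_q\les\mu_{n-1}$. In particular \eqref{e:gradU} holds for $\nabla U_n$ itself.

Next take $X=U_n(0)=\vp_n^\lambda(0)$ and any $p$. By \eqref{e:diff} and \eqref{e:g}, Proposition~\ref{p:conc} applies with $w\les w^{(n)}$. So $\|\vp_n^\lambda\|_p\les M_n$, and $\mathscr I_n$ holds.

Finally take $X=\nabla U_{n+1}(b)$, and work under $\P_r^\eta$. By \eqref{e:v} and \eqref{e:N},
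\[
\|X-\la X\ra\|_{p,\eta}\les Y_r(\eta)M_n.
\]
Integrate the $p$-th power over $\eta$. The difference between $X-\la X\ra$ and $\nabla\vp_{n+1}^\lambda(b)$ is $\sum_{k=1}^nP_{n+1-k}(\be_1)\vp_k^\lambda(\be_1)$, of norm $\les M_n$. By lattice symmetry,
\begin{equation}\label{e:gradY}
\|\nabla\vp_{n+1}^\lambda\|_p\les\|Y_r\|_pM_n .
\end{equation}
Proposition~\ref{p:Lambda} will show that $\|Y_r\|_p\asymp\Lambda_p$, completing \eqref{e:upper}.

\subsection{Proof of Theorem~\ref{t:piece}}

The nonzero pieces of order one are first order correctors up to sign. By induction, when $d\ge2n-1$ all pieces of order less than $n$ are bounded in $L^q$.

Let $(X,u_n)$ be $(\psi_n(0),g^{\lambda_n})$ or $(\nabla\psi_n(b),v^{\lambda_n})$. Follow the chain of equations defining $\psi_n$. Whenever $\psi_m$ is built from $\psi_{m'}$ by the operator $T_m$ and $m'\ge1$, put $u_{m'}=G^{\lambda_{m'}}T_m^*u_m$, in the environment $\om$. Subtract the equations \eqref{e:piece} in two environments. The expectations cancel, and iteration gives
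\begin{multline*}
X(\om)-X(\om')=\sum_m\sum_{\Z^d}u_m\Big(\big(\cL(\om')-\cL(\om)\big)\psi_m(\om')\\
+\big(T_m(\om)-T_m(\om')\big)\psi_{m'}(\om')\Big).
\end{multline*}
After summation by parts, this has the form required by Proposition~\ref{p:conc}. Each $f$ is $\nabla u_m$ with $m\ge1$, or $u_m$ with $m\ge2$. Each $f'$ is a piece of lower order or its gradient, apart from the one term $f=\nabla u_n$, $f'=\nabla\psi_n$.

Let $\gamma=d-2$ if $X=\psi_n(0)$, and $\gamma=d-\frac54$ if $X=\nabla\psi_n(b)$. With the norms of Lemma~\ref{l:weight}, set $Z=\|u_n\|_{(\gamma)}+\|\nabla u_n\|_{(\gamma+1)}$. Our restrictions on $d$ ensure $0<\gamma-n+m<d-2$ for $1\le m<n$. That lemma therefore gives
\[
\|u_m\|_{(\gamma-n+m)}+\|\nabla u_m\|_{(\gamma-n+m+1)}\les Z,\quad\text{so}\quad[f]_{s,R}\les ZR^{n-2-\gamma}.
\]
In the first case $Z\les1$. In the second, apply Lemma~\ref{l:mass} to \eqref{e:v} and to $|v(x)|\les|x|_*^{2-d-\alpha}$:
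\[
\|Z\|_{4p}\les\sum_RR^{-1/4}\min(R,r)^{1-\alpha}\les r^{3/4-\alpha}.
\]
Also $\cN((R^{t-d})_R)\les r^t$ for $0<t<d/2$. We use this with $t=n$ in the first case and $t=n-\frac34$ in the second.

Apply these estimates first with $p=2q$ to $\psi_n(x)-\psi_n(0)$. As in Section~\ref{s:ind}, the term containing $\nabla\psi_n$ is estimated at $x$ and $0$ separately, and all the others along a path. Lemma~\ref{l:buckle} gives $\|\nabla\psi_n\|_q\les1$. Every $f'$ is now bounded in $L^q$, and Proposition~\ref{p:conc} gives $\|X\|_p\les r^n$ and $\|X\|_p\les r^{n-\alpha}$, respectively.

The bounds survive weak limits as masses tend to zero. The limits solve the massless equations, whose centered stationary $L^2$ solutions are unique by ergodicity. \qed

\section{Lower bounds on high order correctors}\label{s:low}

By $\mathscr I_1$, $\|\phi\|_p\les p^{1/d}$. Moreover $\xi\cdot\phi-\vp_1^\lambda=\lambda(\lambda+\cL)^{-1}\xi\cdot\phi\to0$ in $L^2(\P)$, by the spectral theorem and ergodicity. We take for $\phi$ the almost sure limit along a fixed sequence $\lambda\to0$. By \eqref{e:diff}, the set where this limit exists is stable under changes of finitely many conductances. Put
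\[
H(x)=x+\phi(x),\qquad\zeta=\nabla H,\qquad\Theta_R^2=R^{-d}\sum_{B_{8R}}|\zeta|^2 .
\]
Then $\Lambda_p=\|\zeta(b)\|_p$. For finite changes, \eqref{e:diff} holds for $H$ with $\lambda=0$. By \eqref{e:energy}, a change inside $B_R$ alters $\Theta_R$ by a bounded factor.

\subsection{Raising the conductances}

\begin{lem}\label{l:raise}
Let $U$ be $U_n$, or $\xi\cdot H$ with $\lambda=0$. Let $(X,u)$ be $(U(0),g^\lambda)$ or $(\nabla U(b),v^\lambda)$. Let $\tilde\om=\om+D$ be an environment, with $D\ge0$ finitely supported, and write $|f|_D^2=\sum_eD_ef(e)^2$. Then, with $u$ and $U$ evaluated in $\om$,
\begin{equation}\label{e:raise1}
|X(\om)-X(\tilde\om)|\le|\nabla u|_D|\nabla U|_D .
\end{equation}
For all $\beta,\beta'\in\R$ and every function $f$ on edges,
\begin{equation}\label{e:raise2}
\beta\beta'\big(X(\om)-X(\tilde\om)\big)\ge\tfrac\delta2|f|_D^2-\tfrac2\delta|\beta\nabla u-f|_D^2-\tfrac2\delta|\beta'\nabla U-f|_D^2 .
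\end{equation}
\end{lem}

\begin{proof}
The operator $\mathcal K=\nabla G^\lambda\nabla^*$ on $\ell^2$ satisfies $0\le\mathcal K\le1/\delta$. By \eqref{e:diff}, $\nabla U=(1+\mathcal KD)\nabla\tilde U$, where tildes refer to $\tilde\om$. Hence
\[
D^{1/2}\nabla\tilde U=\mathcal SD^{1/2}\nabla U,\qquad\mathcal S=(1+D^{1/2}\mathcal KD^{1/2})^{-1}.
\]
As $D\le1-\delta$, we have $\delta\le\mathcal S\le1$. By \eqref{e:diff} again, $X(\om)-X(\tilde\om)$ is the inner product of $D^{1/2}\nabla u$ and $\mathcal SD^{1/2}\nabla U$. The claims follow from the Cauchy--Schwarz and Young inequalities.
\end{proof}

Let $\om,\hat\om$ be independent with law $\P$, and let $\sigma_e=(\hat\om_e-\om_e)_+$. Then $\E\sigma_e>0$, since $\nu$ is not a point mass. The last proof shows that raising $\om_e$ to $1$ multiplies $\zeta(e)$ by a number in $[\delta,1]$. The result is independent of $\sigma_e$. So, for $e$ in the direction $\be_i$,
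\[
\E[\sigma_e(\xi\cdot\zeta(e))^2]\ge\delta^2\,\E\sigma_e\,\la(\xi\cdot\zeta(e))^2\ra\ge\delta^2\xi_i^2\,\E\sigma_e .
\]

Call $(\om,\hat\om)$ \emph{typical} if $H$ is defined at $\om$ and, for every ball $O\subset\R^d$, the averages over $RO$ of $|\phi|^2$, $\om\zeta$, $|\zeta|^2$ and $\sigma\zeta\otimes\zeta$ (direction by direction) converge to their means as $R\to\infty$. Almost every pair is typical, by the ergodic theorem. There are constants $c_0,C_0>0$ such that, for a typical pair, each $O$ and all large $R$,
\begin{equation}\label{e:erg}
\min_{|\xi|=1}\sum_{RO}\sigma(\xi\cdot\zeta)^2\ge c_0|O|R^d,\qquad\sum_{RO}|\zeta|^2\le C_0|O|R^d,\qquad\Theta_R\le C_0 .
\end{equation}

\subsection{The far field and the constant $\Lambda_p$}

For finitely supported $\chi$, let
\[
W_\chi(u,H)=\sum_e\om\nabla\chi\,(H\nabla u-u\nabla H).
\]
If $\chi=1$ at both ends of $b$, testing the equations gives
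\begin{equation}\label{e:wr}
\sum_e\om\nabla\chi\nabla g=1,\qquad\sum_e\om\nabla\chi\nabla v=0,\qquad W_\chi(v,H)=\zeta(b).
\end{equation}
For the last identity, test the equation of $v$ with $\chi H$ and that of $H$ with $\chi v$. The second identity allows us to subtract a constant from $H$. Taking $\nabla\chi$ supported in $A_{2R}$, Poincar\'e's inequality and \eqref{e:y2} yield
\begin{equation}\label{e:zeta}
|\zeta(b)|\les y_R\Theta_R .
\end{equation}

Let $\Gamma$ be the Green's function of the homogenized operator $-\bar a\Delta$, and put
\[
Z_R=\sum_{\rho\le R}(\rho/R)^{1/2}y_\rho .
\]
Quantitative expansions of the following kind appear in \cite{MO,BGO}. We need no rate, but we need uniformity in the conductances near the origin.

\begin{lem}\label{l:far}
For a typical pair and $\eps>0$, there is $K$ such that, for all $R\ge K$ and all $\tilde\om$ equal to $\om$ outside $B_{R/K}$,
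\begin{align*}
[R^{d-1}\nabla\tilde g-\zeta\cdot\nabla\Gamma(\cdot/R)]_{2,R}&\le\eps,\\
[R^d\nabla\tilde v+\zeta\cdot\nabla^2\Gamma(\cdot/R)\tilde\zeta(b)]_{2,R}&\le\eps\tilde Z_R .
\end{align*}
\end{lem}

\begin{proof}
Take a sequence of counterexamples with $K\to\infty$. Apply Lemma~\ref{l:hom} on $\R^d\setminus\{0\}$ to $R^{d-2}\tilde g$ and to $R^{d-1}\tilde v/\tilde Z_R$. By \eqref{e:green}, \eqref{e:y1} and \eqref{e:y2}, both limits vanish at infinity and are $O(|z|^{1/2-d})$ at the origin. Being harmonic, they have the form $m_0\Gamma-m\cdot\nabla\Gamma$.

We identify $m_0$ and $m$ by passing to the limit in \eqref{e:wr}, with a smooth cutoff on scale $R$ that equals one near the origin. Convergence of the fluxes gives $m_0=1$ for the first limit and $m_0=0$ for the second. For the first limit, $m=0$ by \eqref{e:green}. By \eqref{e:energy},
\[
R^{-d}\sum_e|\nabla(\tilde H-H)|^2\les R^{-d}\sum_{B_{R/K}}|\zeta|^2\to0 .
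\]
With Sobolev's inequality, this shows that $\tilde H(Rz)/R\to z$ in $L^2_{\rm loc}$, and that the flux of $\tilde H$ converges weakly to $\bar a\,\mathrm I$. So for the second limit $\bar u=-m\cdot\nabla\Gamma$,
\[
\tilde\zeta(b)/\tilde Z_R\to\bar a\int\big(z\,\nabla\chi\cdot\nabla\bar u-\bar u\nabla\chi\big)\,dz=m .
\]
The gradient convergence in Lemma~\ref{l:hom} now gives a contradiction.
\end{proof}

The next lemma turns a large value of $y_\rho$ into a large value of $\zeta(b)$. Given $\rho$, $\eta$ and a finite set $S$ of edges, let $\om^{\eta,S}$ equal $\eta$ on $B_\rho$, $\hat\om$ on $S\setminus B_\rho$, and $\om$ elsewhere. For fixed $S$ its law is $\P_\rho^\eta$.

\begin{lem}\label{l:runge}
For each $\kappa\ge1$ there is a scale $K_0\ge2$ such that, if $\rho\ge K_0$ and $y_{\rho/2}(\eta)\le\kappa y_\rho(\eta)$, then
\[
\mathbf P\Big(\max_{S\subset B_{K_0\rho}}|\zeta(b;\om^{\eta,S})|\ge y_\rho(\eta)/K_0\Big)\ge\tfrac12 .
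\]
\end{lem}

\begin{proof}
Otherwise, by Fatou's lemma, there are a typical pair and a sequence of admissible $(\rho,\eta)$ along which the event fails with $K_0\to\infty$. Let tildes refer to $\om^{\eta,\emptyset}$, and set $u=\rho^{d-1}\tilde v/\tilde y_\rho$. Then
\begin{equation}\label{e:norm}
\rho^{2-d}\sum_{e\notin B_\rho}|\nabla u|^2=1,\qquad\rho^{-d}\sum_e|\nabla(\tilde H-H)|^2=O(1).
\end{equation}
By Sobolev's inequality and \eqref{e:moser}, Lemma~\ref{l:hom} applies to $u$ and $\tilde H/\rho$ on $\{|z|>1\}$. The limits $\bar u,\bar H$ are harmonic, and both $\bar u$ and $\bar H-z$ vanish at infinity. In particular $\nabla\bar H\to\mathrm I$ at infinity.

We claim that $\bar u\ne0$. By \eqref{e:y3}, $\tilde y_{\rho/2}\les\kappa\tilde y_\rho$. So \eqref{e:meyers} and Poincar\'e's inequality bound the normalized $\ell^s$ norm of $\rho\nabla u$ on $A_\rho$ by $C\kappa$. The edges in $B_{(1+\eps)\rho}$ therefore contribute at most $C\kappa^2\eps^{1-2/s}$ to the first expression in \eqref{e:norm}, for large $\rho$. If $\bar u=0$, the contribution of the remaining edges tends to zero, by Caccioppoli's inequality outside a ball. This is impossible for small $\eps$.

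By analyticity, there is $z$ with $\nabla\bar u(z)\ne0$ and $\nabla\bar H(z)$ invertible. Choose a unit vector $\xi$ and $\beta'>0$ with $\beta'\nabla(\xi\cdot\bar H)(z)=\nabla\bar u(z)$, and a small ball $O$ around $z$. Apply \eqref{e:raise2} at the environment $\tilde\om$, with
\[
U=\xi\cdot H,\quad D=\sigma1_{\rho O},\quad f=\zeta\cdot\nabla\bar u(z),\quad\beta=\rho^d/\tilde y_\rho .
\]
By \eqref{e:erg} and Lemma~\ref{l:hom},
\[
\liminf\frac{\beta'\xi\cdot(\zeta(b;\tilde\om)-\zeta(b;\tilde\om+D))}{\tilde y_\rho}\ge|O|\Big(\tfrac\delta2c_0|\nabla\bar u(z)|^2-C'(\operatorname{diam}O)^2\Big),
\]
with $C'$ independent of $O$. The right side is positive for small $O$. But $\tilde\om$ and $\tilde\om+D$ are both of the form $\om^{\eta,S}$, with $S\subset B_{K_0\rho}$ eventually. So the left side is zero, a contradiction.
\end{proof}

\begin{prop}\label{p:Lambda}
$\|Y_r\|_p\asymp\|y_r\|_p\asymp\Lambda_p$, and $1\le\Lambda_p\les p^{(1-\alpha)/d}$.
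\end{prop}

\begin{proof}
Since $\la\zeta(b)\ra=\be_1$, we have $\Lambda_p\ge1$. Take $\kappa=1$ in Lemma~\ref{l:runge}. Considering the scale where the maximum is attained,
\[
Y_r^p\le C^p+\sum_{K_0\le\rho\le r}y_\rho^p1_{\{y_{\rho/2}\le y_\rho\}}.
\]
For each $\rho\le r$ there are at most $C^p$ sets $S$. The lemma, integrated over $\eta$, bounds the expectation of each summand by $C^p\Lambda_p^p$. There are at most $p$ summands, so $\|Y_r\|_p\les\Lambda_p$.

Conversely, $y_r$ is comparable to a function of the conductances inside $B_r$, and $\Theta_r$ to a function of those outside. By \eqref{e:zeta} and independence, $\Lambda_p\les\|y_r\|_p\|\Theta_r\|_p$. Caccioppoli's inequality gives $\|\Theta_r\|_p\les1+\|\phi\|_p/r\les1$. The last assertion follows from \eqref{e:y1}.
\end{proof}

\subsection{Proof of the lower bounds in Theorem~\ref{t:main}}

\begin{prop}\label{p:low}
Let $n\ge1$. There is $p_0$ such that the following holds for every sufficiently large constant $K$. Let $R_1,\dots,R_J$ be scales with
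\begin{equation}\label{e:scales}
R_1\ge Kr,\quad R_{j+1}\ge KR_j,\quad L\ge KR_J,\quad\sum_{i=1}^{n-1}\mu_iR_1^{-i}\le K^{-1/2},
\end{equation}
and let $\vartheta_j=J^{-1/2}(r/R_j)^{d/2}$. Then:
\begin{enumerate}
\item[(a)] $\|\vp_n^\lambda\|_p\gtrsim\sum_j\vartheta_jR_j^n$ for every unit vector $\xi$;
\item[(b)] $\max_\xi\|\nabla\vp_n^\lambda(b)\|_p\gtrsim\Lambda_p\sum_j\vartheta_jR_j^{n-1}$ if $p\ge p_0$.
\end{enumerate}
\end{prop}

\begin{proof}
We treat the two cases together. By Proposition~\ref{p:Lambda}, there is a constant $\kappa$ with $\|Y_r\|_p\le\frac\kappa2\|y_r\|_p$. Then
\begin{equation}\label{e:share}
\|y_r1_{\{Y_r\le\kappa y_r\}}\|_p\ge\tfrac12\|y_r\|_p\gtrsim\Lambda_p .
\end{equation}
Take $K_0$ from Lemma~\ref{l:runge}, and $p_0=K_0^d$.

In case (a), set $\P^0=\P$, $\om^0=\om$, $y=1$, $X=U_n(0)$ and $k=n$.

In case (b), fix $\eta$ with $Y_r(\eta)\le\kappa y_r(\eta)$. Set $\P^0=\P_r^\eta$, $y=y_r(\eta)$, $X=\nabla U_n(b)$ and $k=n-1$. Let $\om^0=\om^{\eta,S}$, where $S$ attains the maximum in Lemma~\ref{l:runge} with $\rho=r$, and let $m^0=\zeta(b;\om^0)/y$.

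\medskip
\emph{Step 1: where to perturb.} Let $\eps_0$ be small in terms of $\delta,c_0,C_0$. All balls $O$ below have closure in $\{1<|z|<2\}$.

In case (a), take $z=\frac32\xi$, so that $\nabla\Gamma(z)$ is parallel to $\xi$. There are constants $\beta,\beta'\ne0$ and a ball $O\ni z$, from a fixed finite family, such that
\begin{equation}\label{e:Oa}
|\beta\nabla\Gamma-\xi|+|\beta'P_{n-1}-1|\le\eps_0\quad\text{on }O.
\end{equation}
Let $E_0$ be the whole probability space.

In case (b), first consider any $m\ne0$. With $\hat z=z/|z|$, the vector $\nabla^2\Gamma(z)m$ is a nonzero multiple of $m-d(m\cdot\hat z)\hat z$. We can choose $|z|=\frac32$ so that $m\cdot\hat z\ne0$ and $d(m\cdot\hat z)\hat z_1=m_1$. If $m_1=0$, take $\hat z=m/|m|$. Otherwise $d(m\cdot\hat z)\hat z_1/m_1$ takes the values $d$ and $0$ on the sphere, hence also the value $1$. The direction $\xi$ of $\nabla^2\Gamma(z)m$ then satisfies $\xi_1=0$ and $\xi\cdot z\ne0$. So there are $\beta,\beta'\ne0$, a ball $O\ni z$ and a bounded neighborhood $\mathcal V$ of $m$ such that
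\begin{equation}\label{e:Ob}
|\beta\nabla^2\Gamma\,m'+\xi|+|\beta'P_{n-1}-1|\le\eps_0\quad\text{on }O,\text{ for }m'\in\mathcal V .
\end{equation}
By Lemma~\ref{l:runge}, and \eqref{e:zeta} at scale $K_0r$, we have $1/K_0\le|m^0|\le C$ with probability at least $\frac14$. Cover this compact set by finitely many $\mathcal V$. For one of the corresponding choices of $(\xi,\beta,\beta',O,\mathcal V)$, the event $E_0=\{m^0\in\mathcal V\}$ has probability at least $2c_1$, where $c_1>0$ is a constant. Fix that choice. Since $\xi_1=0$, we have $X=\nabla\vp_n^\lambda(b)$.

From now on $o(1)$ means a quantity tending to zero as $K\to\infty$, uniformly in $p,\lambda,\eta,\xi$ and the scales. Constants in the rest of this proof do not depend on $K$. Let $E\subset E_0$ be the event that, in addition, \eqref{e:erg} holds for $O$ and all $R\ge K$, and the conclusion of Lemma~\ref{l:far} holds with parameters $\eps$ and $K/K_0$. We can choose $\eps=o(1)$ so that $\mathbf P(E)\ge c_1$. The event $E$ depends only on $(\om,\hat\om)$.

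\medskip
\emph{Step 2: the perturbation and its cost.} Select each edge of $R_jO$ with probability $\vartheta_j$, independently of everything else. Let $D^j$ equal $\sigma$ on the selected edges of $R_jO$ and zero elsewhere, and put $\om^j=\om^{j-1}+D^j$.

The law of $\max(\om_e,\hat\om_e)$ has density at most $2$ with respect to $\nu$. So a perturbed edge in $R_jO$ has a density of squared $L^2(\nu)$ norm at most $1+\vartheta_j^2$. Also $\sum_j\vartheta_j^2R_j^d=r^d\le p$, and in case (b) there are at most $C^p$ choices of $S$. Hence the density of $\om^j$ with respect to $\P^0$ has $L^2$ norm at most $C^p$. Its $L^1$ norm is one, so by interpolation it is bounded in $L^{p/(p-1)}$. Thus, for every $f$,
\begin{equation}\label{e:cost}
\E|f(\om^j)|\les\|f\|_{L^p(\P^0)}.
\end{equation}
In case (b), this and \eqref{e:v} give
\begin{equation}\label{e:y4}
\E\,y_R(\om^j)^4\les y^4\quad\text{for all }R,j.
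\end{equation}

\medskip
\emph{Step 3: the two gradients.} Let $R=R_j$. The environment $\om^{j-1}$ equals $\om$ outside $B_{K_0R/K}$. Below, $\zeta$ without an argument refers to $\om$.

By $\mathscr I_n$, \eqref{e:scales} and the convergence of $\vp_1^\lambda$, uniformly for $e\in B_{2R}$,
\[
\|R^{1-n}\nabla U_n(e)-P_{n-1}(e/R)\,\xi\cdot\zeta(e)\|_2=o(1).
\]
Indeed, the main term comes from $\nabla P_n+P_{n-1}\nabla\vp_1^\lambda$, and the other terms of $\nabla U_n$ have norm $\les\sum_{i=1}^{n-1}\mu_iR^{n-1-i}$. By \eqref{e:energy}, passing to $\om^{j-1}$ adds a mean square error $\les(K_0/K)^d$. So
\begin{equation}\label{e:errU}
\E\big[R^{1-n}\nabla U_n(\om^{j-1})-P_{n-1}(\cdot/R)\,\xi\cdot\zeta\big]_{2,R}^2=o(1).
\end{equation}
In case (a), Lemmas~\ref{l:far} and \ref{l:mass} give
\begin{equation}\label{e:erra}
\E1_E\big[R^{d-1}\nabla g^\lambda(\om^{j-1})-\zeta\cdot\nabla\Gamma(\cdot/R)\big]_{2,R}^2=o(1).
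\end{equation}

In case (b), we must also check that $\zeta(b)$ barely moves. Averaging \eqref{e:raise1} over the selection in $R_iO$ gives
\[
\E1_E|\zeta(b;\om^i)-\zeta(b;\om^{i-1})|\les\vartheta_i\,\E1_E\,(y_{R_i}\Theta_{R_i})(\om^{i-1})\les\vartheta_iy .
\]
Since $\sum_i\vartheta_i\les K^{-d/2}$, the variable $1_E(\zeta(b;\om^{j-1})/y-m^0)$ is $o(1)$ in $L^1$. It is bounded in $L^4$, by \eqref{e:zeta} at scale $R_j$ and \eqref{e:y4}. Hence it is $o(1)$ in $L^2$. Also \eqref{e:y4} gives $\E Z_R(\om^{j-1})^2\les y^2$, and with \eqref{e:y2} it lets us apply Lemma~\ref{l:mass} under the law of $\om^{j-1}$. Together with Lemma~\ref{l:far}, we obtain
\begin{equation}\label{e:errb}
\E1_E\big[y^{-1}R^d\nabla v^\lambda(\om^{j-1})+\zeta\cdot\nabla^2\Gamma(\cdot/R)m^0\big]_{2,R}^2=o(1).
\end{equation}

\medskip
\emph{Step 4: the response.} Apply \eqref{e:raise2} at $\om^{j-1}$, with $D=D^j$ and $f=\xi\cdot\zeta$. The multiplier of $\nabla U_n$ is $\beta'R^{1-n}$. That of $\nabla u$ is $\beta R^{d-1}$ in case (a), and $\beta R^d/y$ in case (b). The selection in $R_jO$ is independent of all the other quantities on the right side, so averaging replaces $D^j$ by $\vartheta_j\sigma1_{RO}$. Using \eqref{e:erg}, \eqref{e:Oa}, \eqref{e:Ob} and \eqref{e:errU}--\eqref{e:errb},
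\begin{multline*}
\beta\beta'y^{-1}R^{d-k}\,\E1_E\big(X(\om^{j-1})-X(\om^j)\big)\\
\ge\vartheta_jR^d\Big(\big(\tfrac\delta2c_0-\tfrac8\delta C_0\eps_0^2\big)|O|\,\mathbf P(E)-o(1)\Big).
\end{multline*}
The bracket is bounded below by a positive constant when $K$ is large. The sign of $\beta\beta'$ does not depend on $j$, so summation gives
\begin{equation}\label{e:resp}
\big|\E1_E\big(X(\om^0)-X(\om^J)\big)\big|\gtrsim y\sum_j\vartheta_jR_j^k .
\end{equation}
By \eqref{e:cost}, the left side is $\les\|X\|_{L^p(\P^0)}$. This proves (a). For (b), take $p$-th powers, sum over the finitely many possible $\xi$, integrate over $\eta$, and use \eqref{e:share}.
\end{proof}

We now choose the scales. Fix a large dyadic $K$, let $k\ge1$ be $n$ or $n-1$ as above, and suppose that $L\ge C'r$ with $C'$ large.
\begin{itemize}
\item If $d>2k$, take $J=1$ and $R_1=Kr$. The sum in \eqref{e:scales} is $\les1/K$.
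\item If $d=2k$, take all powers of $K$ between $\sqrt{rL}$ and $L/K$. Then $J\asymp\log(L/r)$, and the sum in \eqref{e:scales} is $\les(\log L/L)^{1/2}$.
\item If $d<2k$, take $J=1$ and $L/(2K)<R_1\le L/K$. Since $\mu_i\les L^{i-1}$ for $i\ge1$, the sum in \eqref{e:scales} is $\les K^n/L$.
\end{itemize}
In each case \eqref{e:scales} holds and $\sum_j\vartheta_jR_j^k\asymp M_k$. This proves \eqref{e:low1} for $p\le cL^d$, and \eqref{e:low2} for $p_0\le p\le cL^d$. For larger $p$, \eqref{e:low1} follows from monotonicity of the norms, since then $M_n\asymp L^n$. For $p<p_0$, \eqref{e:low2} follows by interpolating $L^{p_0}$ between $L^2$ and $L^{2p_0}$, and using \eqref{e:upper} for the last norm. Theorem~\ref{t:main} is proved. \qed

\subsection{Proof of Corollary~\ref{c:main}: removing the massive term}

Part (i) is immediate from Theorem~\ref{t:main}. For $2k<d$, any weak limit of $\vp_k^\lambda$ solves the massless equation. A centered stationary $L^2$ solution is unique by ergodicity. So $\vp_k^\lambda\rightharpoonup\vp_k$ in every $L^p$, and $\|\vp_k\|_p\les p^{k/d}$.

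In case (a) of Proposition~\ref{p:low}, consider
\[
\Phi(X)=\E1_E\big(X(\om^0)-X(\om^J)\big).
\]
It is a linear functional of norm $\les1$ on $L^p(\P)$. It does not depend on $\lambda$ if the scales do not.

For $d>2n$, \eqref{e:resp} therefore passes to the limit, and $\|\vp_n\|_p\asymp p^{n/d}$. Markov's inequality gives the upper tail bound. The Paley--Zygmund inequality gives
\[
\P\big(|\vp_n(0)|>\tfrac12\|\vp_n\|_p\big)\ge(1-2^{-p})^2\big(\|\vp_n\|_p/\|\vp_n\|_{2p}\big)^{2p}\ge\exp(-Cp),
\]
which is the lower tail bound. This proves (ii).

For (iii), suppose that $\vp_n$ is a stationary $L^2$ solution. The gradients $\nabla\vp_n^\lambda$ are bounded in $L^2$, and $\lambda\vp_n^\lambda\to0$. Any weak limit of $\nabla\vp_n^\lambda-\nabla\vp_n$ lies in the closure of the gradients of stationary $L^2$ fields, and is $a$-orthogonal to them. So it vanishes.

Take $p=2$ and $R_j=K^j$ for $j\le J$. Then \eqref{e:scales} holds for small $\lambda$. Since $n\ge d/2$, \eqref{e:resp} gives $|\Phi(\vp_n^\lambda(0))|\gtrsim\sqrt J$. On the other hand, $\om^J-\om^0$ is supported in a fixed finite set. Apply \eqref{e:raise1} with the origin moved to $x$, together with \eqref{e:dd}, \eqref{e:res} and the bound \eqref{e:gradU} for $\nabla U_n$. This gives $|\Phi(\vp_n^\lambda(x))|\le C_J|x|_*^{n-d}$ once $L\ge|x|$. Letting $\lambda\to0$,
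\[
\sqrt J\les\|\vp_n(0)-\vp_n(x)\|_2+C_J|x|_*^{n-d}\le2\|\vp_n\|_2+C_J|x|_*^{n-d}.
\]
Since $n<d$, sending $|x|\to\infty$ and then $J\to\infty$ is a contradiction. \qed

\section{Discussion: the shape of the bounds}\label{s:disc}

By the moment formula for Rademacher sums \cite{Hi}, $M_n(p,\lambda)$ is comparable to the $L^p$ norm of $\sum_{|x|\le L}\pm|x|_*^{n-d}$, with independent signs. So at any contrast $\vp_n^\lambda$ has, up to constants, the moments of this linear model. For $d>2n$, a deviation of size $t$ is produced by biasing the conductances in a ball of radius comparable to $t^{1/n}$, and the cost is the volume $t^{d/n}$.

A gradient can also be amplified by the arrangement of the conductances near the edge. Theorem~\ref{t:main} shows that this effect is the same factor $\Lambda_p$ at every order. We have not determined the growth of this first order quantity for a given law, nor the constant in the exponent of Corollary~\ref{c:main}(ii). Our proofs use independence and scalar regularity theory.

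\appendix

\section{Deterministic estimates}\label{a:det}

We use the discrete forms of the estimates of De Giorgi, Nash, Moser, Aronson, Caccioppoli and Meyers; see \cite{De97,De99,GO11}. They hold in every environment and for $\lambda\in[0,1]$, with constants depending only on $d,\delta,N$, and exponents $s\in(2,3]$, $\alpha\in(0,\frac12]$ depending only on $d,\delta$. First,
\begin{equation}\label{e:green}
0\le G^\lambda(x,x')\les|x-x'|_*^{2-d}\exp(-c|x-x'|/L).
\end{equation}
Let $B$ be a ball of radius $R$, and let $|\cdot|_{t,B}$ be the normalized $\ell^t$ norm on it. If $(\lambda+\cL)u=f+\nabla^*\Psi$ in $2B$, then for $t\in\{2,s\}$,
\begin{equation}\label{e:meyers}
|u|_{t,B}+R|\nabla u|_{t,B}\les|u|_{2,2B}+R^2|f|_{t,2B}+R|\Psi|_{t,2B}.
\end{equation}
If $f=0$ and $\Psi=0$, then
\begin{align}
\max_B|u|&\les(1+R/L)^{-N}|u|_{1,2B},\label{e:moser}\\
|u(x)-u(x')|&\les(|x-x'|/R)^\alpha|u|_{1,2B}\qquad(\lambda=0,\ x,x'\in B).\label{e:holder}
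\end{align}
The decay factor in \eqref{e:moser} comes from iterating Caccioppoli's inequality with its term $\lambda u^2$. Finally, the energy estimate for $(\lambda+\tilde\cL)(\tilde u-u)=\nabla^*(a-\tilde a)\nabla u$ reads
\begin{equation}\label{e:energy}
\sum_e|\nabla(\tilde u-u)|^2\le\delta^{-2}\sum_{e:\,\tilde\om_e\ne\om_e}|\nabla u|^2 .
\end{equation}
It applies to $v$ for any two environments, and to $U_n$ and $H$ when they differ on finitely many edges.

\begin{lem}\label{l:mass}
Let $u^\lambda$ be $g^\lambda$ or $v^\lambda$, and let $1\le\gamma\le d-1$. Let $\|\cdot\|$ be the $L^t$ norm, $2\le t\le\infty$, of any law on environments. If $\|u^0(x)\|\le m|x|_*^{-\gamma}$ for all $x$, then
\begin{align*}
\big\|[u^\lambda]_{s,R}+R[\nabla u^\lambda]_{s,R}\big\|&\les mR^{-\gamma}(1+R/L)^{-N},\\
\big\|R[\nabla(u^\lambda-u^0)]_{2,R}\big\|&\les mR^{-\gamma}(R/L)^{1/2}\qquad(R\le L).
\end{align*}
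\end{lem}

\begin{proof}
We have $u^0-u^\lambda=\lambda G^\lambda u^0$, and $\lambda G^\lambda(x,x')\les L^{-1/2}|x-x'|_*^{1/2-d}$ by \eqref{e:green}. Summing over $x'$,
\begin{equation}\label{e:res}
\|u^\lambda(x)-u^0(x)\|\les m|x|_*^{-\gamma}(|x|_*/L)^{1/2}.
\end{equation}
The first claim is now immediate for bounded $R$. For large $R$, cover $A_R$ by balls away from $b$ and apply \eqref{e:meyers} and \eqref{e:moser}. For the second claim, apply \eqref{e:meyers} with $t=2$ to $(\lambda+\cL)(u^0-u^\lambda)=\lambda u^0$.
\end{proof}

\begin{lem}\label{l:weight}
Write $\|f\|_{(\gamma)}=\sup_RR^\gamma[f]_{s,R}$. If $0<\gamma<d-2$ and $u=G^\lambda(f+\nabla^*\Psi)$, then
\[
\|u\|_{(\gamma)}+\|\nabla u\|_{(\gamma+1)}\les\|f\|_{(\gamma+2)}+\|\Psi\|_{(\gamma+1)}.
\]
\end{lem}

\begin{proof}
Normalize the right side to one. Let $u_\rho$ be the solution with $f$ and $\Psi$ restricted to $A_\rho$. Then
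\[
[u_\rho]_{2,R}\les\rho^{-\gamma}\min(1,\rho/R)^{d-2}.
\]
For $\frac18\le R/\rho\le8$ this follows from the energy and Sobolev inequalities. Otherwise it follows from \eqref{e:green} and Caccioppoli's inequality for $G^\lambda(x,\cdot)$ on $A_\rho$. Summing over $\rho$ gives $[u]_{2,R}\les R^{-\gamma}$, and \eqref{e:meyers} concludes.
\end{proof}

\section{Homogenization of harmonic functions}

By lattice symmetry, $\la\om_e\zeta(e)\ra=\bar a\be_i$ for edges in the direction $\be_i$, with $\bar a>0$. The following is classical qualitative homogenization (compare \cite{Ku}). We recall the proof by Tartar's oscillating test functions.

\begin{lem}\label{l:hom}
Fix a typical pair, an open set $V\subset\R^d$ and a sequence $R\to\infty$. Suppose that for each compact $V'\subset V$ and large $R$, the functions $u_R$ solve $\cL u_R=0$ in $RV'$ and are uniformly bounded there. Then, along a subsequence, $u_R(R\,\cdot)$ converges locally uniformly to a harmonic function $\bar u$, the fluxes $R(a\nabla u_R)(R\,\cdot)$ converge weakly in $L^2_{\rm loc}(V)$ to $\bar a\nabla\bar u$, and
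\[
R^{-d}\sum_{RV'}|R\nabla u_R-\zeta\cdot\nabla\bar u(\cdot/R)|^2\to0 .
\]
\end{lem}

\begin{proof}
By \eqref{e:holder} and \eqref{e:meyers}, we may assume that the functions converge locally uniformly to some $\bar u$, and the fluxes weakly to a divergence free field $j$. For $\chi\in C_c^\infty(V)$ we have $W_{\chi(\cdot/R)}(u_R,H)=0$. By typicality, $H(Rz)/R\to z$ in $L^2_{\rm loc}$, and the flux of $H$ converges weakly to $\bar a\,\mathrm I$. Multiplying by $R^{1-d}$ and passing to the limit,
\[
\int(z\,\nabla\chi\cdot j-\bar a\bar u\nabla\chi)\,dz=0.
\]
So $j=\bar a\nabla\bar u$, and $\bar u$ is harmonic.

For $z\in V'$, the function $u_R-\bar u(z)-\nabla\bar u(z)\cdot(H/R-z)$ is $\cL$-harmonic in the ball of radius $2\eps R$ about $Rz$. Its normalized $\ell^2$ norm there is $O(\eps^2)$ in the limit. By Caccioppoli's inequality, that of $R\nabla u_R-\zeta\cdot\nabla\bar u(z)$ on the ball of half the radius is $O(\eps)$. Cover $RV'$ by such balls and let $\eps\to0$.
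\end{proof}

\end{document}
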